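\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\newtheorem{assm}{Assumption}
\newtheorem{obs}{Observation}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Electoral Accountability and Selection with Inattentive Voters: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of the main theorem of Li and Hu (2023), which determines when voters with limited attention can motivate an incumbent and how well they select among politicians. Jensen's inequality and a coin toss take the place of concavification, Lagrangian duality, and the maximum and envelope theorems. The formula for societal incentive power is then the expectation of a single identity for majority rule. The argument needs no differentiability, and it extends to asymmetric or correlated extreme voters. It also corrects the theorem in the boundary case where the centrist holds exactly half of the votes.
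\end{abstract}

\section{Introduction}\label{sec_introduction}
Voters who cannot follow all the news must choose what to learn, and voters of different leanings choose differently. \citet{lihu} ask what this does to an incumbent's incentives. Their Theorem 1 reduces both accountability and selection to one number $\xi$, the amount by which good performance raises the chance of re-election. With a left-wing voter, a centrist, and a right-wing voter, each holding less than half of the votes,
\[
\xi=P_1+DP_0 .
\]
Here $P_1$ and $P_0$ measure how strongly an extreme voter and the centrist respond to performance, and $D$ is the probability that the extreme voters disagree. This note proves the theorem by simpler means.

Most of the original work lies in showing that each voter has a unique optimal signal (their Lemma 2). Uniqueness makes $\xi$ well defined and supplies the symmetry behind the formula. Li and Hu attach a multiplier to the attention constraint and solve the relaxed problem by concavification. They then prove strong duality using Berge's maximum theorem and the envelope theorem, and rule out a second solution by comparing multipliers. The formula itself comes from a state-by-state calculation with recommendation probabilities.

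The proof below works directly with the constraint. Spare attention is always valuable, since it buys a small chance of seeing the truth. An optimizing voter therefore never pays to distinguish two beliefs that lead to the same vote. But tossing a coin between two optimal signals is optimal too, so the two must induce the same beliefs. This gives uniqueness. Uniqueness in turn makes the centrist equally accurate in the two states, so that his being right is independent of his being pivotal. This gives the product $DP_0$.

One boundary case of the original statement needs repair. If the centrist holds exactly half of the votes, the election can be tied. Li and Hu's model awards a tie to the incumbent, whereas their proof lets the centrist decide it. Theorem \ref{thm_main} covers both rules. Their value of $\xi$ is right under the second rule, and Example \ref{exm_tie} shows that it can fail under the first.

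\subsection{Related literature}\label{sec_literature}
\paragraph{Electoral accountability and selection} The model and the theorem are due to \citet{lihu}, whose proof is the only earlier one that I know. I keep their distinction between agreement and disagreement among extreme voters, as well as their short passage from $\xi$ to equilibrium outcomes. \citet{hls} obtain binary, unique optimal signals in a related model of electoral competition. Both papers use the concavification method of \citet{kg}.

\paragraph{Rational inattention} The two operations on signals used here are standard. Pooling realizations that lead to the same action appears in \citet[Lemma 1]{mm} and \citet{cd15}. \citet[Lemmas 1 and 2]{lr} combine pooling with mixing to show that cost is convex in choice probabilities. Deducing uniqueness from linearly independent posteriors is also a known idea; see \citet{cdl} and \citet{lr}. The point here is that these tools apply directly under a capacity constraint, so the Lagrangian treatment of such constraints (as in \citealp{lt}) is unnecessary for this theorem.

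\paragraph{Majority rule} Coding votes as $\pm1$, and relating correlations to pivot probabilities, is customary in the analysis of Boolean functions \citep[Chapter 2]{odonnell}. No result from any of these literatures is assumed below.

\section{Model}\label{sec_model}
\subsection{Setup}
An incumbent $R$ faces a challenger $L$ of expected ability zero. The incumbent alone knows his ability $\theta$, which is $\theta_h>0$ with probability $\alpha$ and $\theta_l<0$ otherwise, with $\E[\theta]=0$. The low type's effort is $0$. The high type privately chooses effort $a_h\in\{0,1\}$ at cost $ca_h$, where $c>0$, and chooses $1$ when indifferent. Effort $a$ produces a performance state $\omega$ with distribution $p_a$. Re-election is worth $1$.

Voter $k\in\{-1,0,1\}$ has mass $f_k>0$, partisan preference $v_k\in(-1,1)$, and bandwidth $I_k>0$. The masses sum to one, $v_1>0$, and
\[
f_{-k}=f_k,\qquad v_{-k}=-v_k,\qquad I_{-k}=I_k .
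\]
Voter $0$ is the \emph{centrist} and the other two are \emph{extreme}. Whoever wins, voter $k$ gets $v_k+\theta$ from voting for $R$ and $0$ from voting for $L$.

While the incumbent chooses effort, each voter chooses a \emph{plan}. A plan consists of a signal $\Pi(\cdot\mid\omega)$ with finitely many realizations $z$, together with a vote $X=X(z)$, coded $1$ for $R$ and $-1$ for $L$.\footnote{Random voting is included: append the randomly drawn vote to the realization, which changes no posterior belief.} It is a \emph{recommendation} if $z=X$. Given $\omega$, the voters' signals are independent of each other and of $\theta$. The candidate with the larger mass of votes wins, and a tie goes to $R$. Write $W=1$ if $R$ wins and $W=-1$ otherwise.

\emph{Accountability is sustainable} if some perfect Bayesian equilibrium has $a_h=1$. The \emph{degree of electoral selection} is the winner's expected ability, $\E[\theta\,\ind\{W=1\}]$.

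\subsection{Key assumptions}
Unless stated otherwise, probabilities are computed under $a_h=1$.

\begin{assm}\label{assm_performance}
The state $\omega$ takes the values $\pm1$, and $\E[\theta\mid\omega]=\omega$.
\end{assm}

\begin{obs}\label{obs_prior}
The two states are equally likely, and $p_1(1)>p_0(1)$.
\end{obs}

\begin{assm}\label{assm_attention}
A plan with posterior mean $\mu=\E[\omega\mid z]$ has attention cost $\E[h(\mu)]$. The function $h:[-1,1]\to\mathbb{R}_+$ is continuous, even, and strictly convex, with $h(0)=0$ and $h(1)>I_k$ for every $k$.
\end{assm}

These are Li and Hu's assumptions, less their requirement that $h$ be twice differentiable.

\section{Analysis}\label{sec_analysis}
The results are stated in this section and proved in Appendix \ref{sec_proof}.

\subsection{Optimal personalized signal}
By Assumption \ref{assm_performance}, a plan gives voter $k$ expected utility $(v_k+U_k)/2$, where
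\[
U_k=\E[(v_k+\omega)X]
\]
will be called its \emph{payoff}. A plan is \emph{feasible} if it costs at most $I_k$, and \emph{optimal} if it has the highest payoff among feasible plans.\footnote{Changing a vote costs no attention, so an optimal plan votes optimally after every realization that can occur. With such votes, $U_k=2V_k+|v_k|$, where $V_k$ is the gain from information that Li and Hu maximize. The optimal signals are thus the same as theirs.}

\begin{lem}\label{lem_signal}
(i) Each voter has an optimal plan that is a recommendation, and all his optimal plans induce the same distribution of $(\omega,X)$.

(ii) If $X_k$ denotes voter $k$'s vote under an optimal plan, then $(\omega,X_{-k})$ is distributed as $(-\omega,-X_k)$.
\end{lem}

Part (ii) says that the extreme voters mirror each other and that the centrist mirrors himself. Nothing more about optimal signals is needed.

\subsection{Electoral accountability and selection}
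Let all voters use optimal plans. Since the states are equally likely, any $\pm1$-valued variable $Y$ satisfies
\[
\Prob(Y=1\mid\omega=1)-\Prob(Y=1\mid\omega=-1)=\E[\omega Y].
\]
Li and Hu call the left-hand side voter $k$'s \emph{incentive power} $P_k$ when $Y=X_k$, and the \emph{societal incentive power} $\xi$ when $Y=W$. Together with \emph{partisan disagreement} $D$ and the threshold $\hat c$, the quantities of interest are
\[
P_k=\E[\omega X_k],\qquad \xi=\E[\omega W],\qquad D=\Prob(X_{-1}\neq X_1),\qquad \hat c=\frac{c}{p_1(1)-p_0(1)}.
\]
By Lemma \ref{lem_signal}(i) and conditional independence, none depends on which optimal plans are used.

\begin{thm}\label{thm_main}
(i) Societal incentive power is given by
\[
\xi=\begin{cases}
P_0 & \text{if } f_0>1/2,\\
P_1+DP_0 & \text{if } f_0<1/2.
\end{cases}
\]
At $f_0=1/2$ it is the average of these two values. If ties are instead decided by the centrist, it is $P_0$ there.

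(ii) Under either tie rule, an equilibrium with $a_h=1$ exists exactly when $\xi\geq\hat c$. Electoral selection has degree $\xi/2$ in every such equilibrium and degree zero in every other equilibrium.
\end{thm}

The reason for the formula is that a majority of three equals the average of the two extreme votes, plus the centrist's vote when those two cancel. The average contributes $P_1$ and the centrist contributes $DP_0$.

The following example is not part of the proof. It shows that the correction at $f_0=1/2$ can change whether accountability is sustainable.

\begin{example}\label{exm_tie}
Let $f_0=1/2$, $h(\mu)=\mu^2$, $v_1=0.3$, and $I_k=I=0.16$ for all $k$. Write a recommendation as $\Prob(X=1\mid\omega)=(1+b+P\omega)/2$. Its payoff is $v_kb+P$. Its cost is $P^2/(1-b^2)$, or zero if the vote is constant, so feasibility means $b^2+P^2/I\leq1$. By Cauchy--Schwarz, the best point of this ellipse is $(b,P)=(v_k,I)/\sqrt{v_k^2+I}$. Voters $-1,0,1$ therefore support $R$ with probabilities $0.36,\,0.7,\,0.96$ when $\omega=1$, and $0.04,\,0.3,\,0.64$ when $\omega=-1$. With ties going to $R$,
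\[
\xi=(0.7+0.3\cdot0.36\cdot0.96)-(0.3+0.7\cdot0.04\cdot0.64)=0.48576,
\]
whereas the original statement gives $P_0=0.4$. Now take $\theta=\pm2$ with equal probabilities, $p_1(1)=3/4$, $p_0(1)=1/4$, and $c=0.22$. Then Assumption \ref{assm_performance} holds and $P_0<\hat c=0.44<\xi$. \hfill$\diamondsuit$
\end{example}

\section{Extensions}\label{sec_extension}
\paragraph{Asymmetric voters} Keep $v_0=0$, but let the extreme voters have any preferences in $(-1,1)$ and any bandwidths in $(0,h(1))$. Let the three masses be arbitrary, each below $1/2$. Lemma \ref{lem_signal}(i) concerns one voter at a time, and equation \eqref{eqn_power} in the appendix uses Lemma \ref{lem_signal}(ii) only for the centrist. The same proof therefore gives
\[
\xi=\frac{P_{-1}+P_1}{2}+DP_0,
\]
and Theorem \ref{thm_main}(ii) is unchanged.

\paragraph{Correlated signals} Equation \eqref{eqn_power} does not use independence between the two extreme voters either. The last formula thus holds however their optimal recommendations are correlated, provided the centrist's signal is independent of the pair given $\omega$. Such correlation affects $\xi$ only through $D$.

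\section{Concluding remarks}
The theorem rests on two facts: a voter wastes no attention, and the centrist's accuracy does not depend on the state. Neither requires solving for an optimal signal. Li and Hu's comparative statics, which track how signals move with preferences and bandwidths, are separate results and have not been revisited here.

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{sec_proof}

\subsection{Proof of Observation \ref{obs_prior}}
The states are equally likely because $\E[\omega]=\E[\theta]=0$. Since $(1-\alpha)\theta_l=-\alpha\theta_h$,
\[
\alpha\theta_h\bigl(p_1(1)-p_0(1)\bigr)=\E[\theta\,\ind\{\omega=1\}]=\E[\omega\,\ind\{\omega=1\}]=1/2,
\]
so $p_1(1)>p_0(1)$. \qed

\subsection{Proof of Lemma \ref{lem_signal}}
Fix a voter $k$ and consider two operations on plans.
\begin{itemize}
\item \emph{Pooling} replaces the realization by the vote $X$. It preserves the payoff and turns $\mu$ into $\E[\mu\mid X]$. By Jensen's inequality the cost does not rise, and it falls strictly unless $\mu$ is a function of $X$.
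\item \emph{Mixing} selects one of two plans by an independent, possibly biased, coin whose outcome is part of the realization. The payoff and the cost are the corresponding weighted averages.
\end{itemize}

\paragraph{Step 1. Existence.} By pooling, it suffices to maximize over recommendations, which form the square of pairs $(\Pi(1\mid1),\Pi(1\mid-1))\in[0,1]^2$. Payoff and cost are continuous on this square: as $h$ is bounded, a vote whose probability tends to zero contributes a vanishing cost. The feasible recommendations thus form a compact set, which contains the constant votes, and the maximum is attained.

\paragraph{Step 2. Every optimal plan costs exactly $I_k$.} As $|v_k|<1$, the only best vote in state $\omega$ is $X=\omega$. A plan that always votes this way has $\mu=\omega$ and costs $h(1)>I_k$. It therefore pays strictly more than every feasible plan. Mixing it in with small weight would improve any plan that costs less than $I_k$, while keeping that plan feasible.

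\paragraph{Step 3. Uniqueness.} Pooling an optimal plan gives an optimal plan, so by Step 2 it saves no cost. Hence every optimal plan has $\mu=m(X)$ for some function $m$. Since $\mu$ has mean zero and its cost is positive, it is not constant. So both votes occur, and $m(1)\neq m(-1)$.

An even mixture of two optimal plans is optimal, so it too has just one posterior for each vote. The two plans therefore share the same $m$. Finally, $m$ determines the distribution of $(\omega,X)$: the equation $\E[m(X)]=0$ fixes $\Prob(X=1)$, and $\Prob(\omega=1\mid X)=(1+m(X))/2$. This proves (i).

\paragraph{Step 4. Symmetry.} Replace a plan's signal by $\Pi(\cdot\mid-\omega)$ and reverse its votes. In distribution, this turns $(\omega,X,\mu)$ into $(-\omega,-X,-\mu)$. The cost is unchanged because $h$ is even, and the new plan pays voter $-k$ what the old one paid voter $k$. This operation is its own inverse, so it carries optimal plans of $k$ to optimal plans of $-k$. Now (ii) follows from (i). \qed

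\subsection{Proof of Theorem \ref{thm_main}}
\paragraph{Part (i).} The candidate preferred by at least two of the three voters is
\begin{equation}\label{eqn_majority}
M=\frac{X_{-1}+X_1}{2}+\ind\{X_{-1}\neq X_1\}\,X_0 .
\end{equation}
By Lemma \ref{lem_signal}(ii) with $k=0$, the variable $\omega X_0$ has the same distribution in both states. Being independent of $(X_{-1},X_1)$ in each state, it is then independent of that pair unconditionally. Multiply \eqref{eqn_majority} by $\omega$ and take expectations:
\begin{equation}\label{eqn_power}
\E[\omega M]=\frac{P_{-1}+P_1}{2}+DP_0 .
\end{equation}
Lemma \ref{lem_signal}(ii) with $k=1$ gives $P_{-1}=P_1$. The two formulas follow, since $W=X_0$ if $f_0>1/2$ and $W=M$ if $f_0<1/2$.

If $f_0=1/2$, a tie is the event $T=\{X_{-1}=X_1\neq X_0\}$, and outside it $W=X_0=M$. When the centrist decides ties, $W=X_0$. When ties go to $R$, we have $W=(X_0+M)/2+\ind_T$. By Lemma \ref{lem_signal}(ii) and conditional independence, $(\omega,X_{-1},X_0,X_1)$ is distributed as $-(\omega,X_1,X_0,X_{-1})$. This reflection preserves $T$ and reverses $\omega$, so $\E[\omega\ind_T]=0$ and $\xi$ is the stated average.

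\paragraph{Part (ii).} The voters' best responses to $a_h=1$ are their optimal plans. Against any such plans, effort $a$ wins with probability
\[
\Prob(W=1\mid\omega=-1)+p_a(1)\,\xi .
\]
So $a_h=1$ is part of an equilibrium exactly when $(p_1(1)-p_0(1))\,\xi\geq c$, which by Observation \ref{obs_prior} means $\xi\geq\hat c$. Because $W$ and $\theta$ are independent given $\omega$, selection in such an equilibrium is
\[
\E[\theta\,\ind\{W=1\}]=\E[\omega(1+W)/2]=\xi/2 .
\]
The high type never randomizes, as he works when indifferent, so every other equilibrium has $a_h=0$. There $\omega$, and with it $W$, is independent of $\theta$, and selection is $\E[\theta]\,\Prob(W=1)=0$. \qed

\end{document}
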